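# A short proof of global well-posedness for the stochastic 3D Leray-α model with fractional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Xie proved that the stochastic 3D Leray-α model, with smoothing of order $\theta_1\ge0$ and dissipation of order $\theta_2>0$, has a unique global strong solution in $\mathbb H^1$ whenever $\theta_1+\theta_2\ge5/4$. We give a short direct proof under weaker hypotheses. It rests on one bilinear estimate, which follows from Hölder's inequality and Sobolev embedding, and on the maximal inequality for nonnegative local martingales.

## 1. Introduction

### Setting and statement

Let $\mathbb H^s$ be the Sobolev space of real, mean-zero, divergence-free vector fields on $\mathbb T^3$, with norm $|u|_s^2=\sum_{k\ne0}|k|^{2s}|\hat u_k|^2$. Write $\langle\cdot,\cdot\rangle$ for the $\mathbb H^0$ pairing, $\Pi$ for the orthogonal projection of $L^2$ onto $\mathbb H^0$, and $\Lambda=(-\Delta)^{1/2}$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, over a complete filtered probability space. The Hilbert–Schmidt norm of $\sigma:U\to\mathbb H^s$ is denoted by $\|\sigma\|_s$.

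Fix $\nu,\alpha>0$. We abbreviate $\theta=\theta_2$ and assume throughout that
$$\theta_1\ge0,\qquad \theta>0,\qquad \theta_1+\theta\ge\tfrac54 .$$
Put
$$A=\nu\Lambda^{2\theta},\qquad G=(I+\alpha^{2\theta_1}\Lambda^{2\theta_1})^{-1},\qquad B(w,v)=\Pi\big((Gw\cdot\nabla)v\big),\qquad B(u)=B(u,u).$$
The equation is
$$du+\big(Au+B(u)\big)\,dt=g(u)\,dW,\qquad u(0)=u_0. \tag{1}$$

We assume that $g:\mathbb H^1\to L_2(U,\mathbb H^0)$ satisfies the following, for a constant $K$ and a nondecreasing function $L:[0,\infty)\to[0,\infty)$.

- **(G1)** $\|g(u)\|_s^2\le K(1+|u|_s^2)$ for $s\in\{0,1\}$ and $u\in\mathbb H^{1+\theta}$.
- **(G2)** $\|g(u)-g(v)\|_0^2\le L(|u|_1+|v|_1)\,|u-v|_0^2$ for $u,v\in\mathbb H^1$.

A *solution* is an adapted process whose paths lie almost surely in
$$C([0,\infty);\mathbb H^1)\cap L^2_{\rm loc}([0,\infty);\mathbb H^{1+\theta})$$
and which satisfies the integral form of (1) in $\mathbb H^{-\theta}$. Equivalently, it satisfies (1) when tested against every smooth field. Such a process is predictable because it is continuous and adapted.

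**Theorem 1.** *Assume (G1) and (G2). For every $\mathcal F_0$-measurable, $\mathbb H^1$-valued $u_0$, equation (1) has a unique solution $u$. Moreover, if $u_n$ are the Galerkin approximations (6), then for each $T$ the sequence $\sqrt n\,\sup_{t\le T}|u(t)-u_n(t)|_0$ is bounded in probability.*

This contains the main theorem of Li, Liu and Xie [10, Theorem 4.1]. Their Hypothesis (4.2) gives (G1). Their Hypothesis (4.1)(ii) gives (G2), with $L(R)=(\sup_{[0,R]}|\rho_2|+\sup_{[0,R]}|\rho_3|)^2$.

### Previous results

The idea of balancing smoothing against dissipation is due to Olson and Titi [14]. Barbato, Morandin and Romito [2] proved deterministic global regularity for $\theta_1+\theta_2\ge5/4$, even with logarithmically weakened dissipation. The stochastic case $\theta_1=\theta_2=1$ was treated in [4, 6].

The only proof I know for the stochastic equation in the full range is that of [10]. It first builds a local theory, using Kato–Ponce commutator and product estimates. For $\theta\le1$ it invokes the local existence theorem of Röckner, Zhu and Zhu [15]. For $\theta>1$ it uses a cut-off equation, tightness, the Skorokhod and martingale representation theorems, and the Yamada–Watanabe theorem. It then excludes blow-up of the maximal solution by means of the stochastic Gronwall lemma of Glatt-Holtz and Ziane [8].

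### What is new

The proof below treats all parameters at once and constructs the global solution directly on the given probability space. It needs no local theory, compactness argument, fractional commutator estimate or moment estimate. There are three reasons.

1. The single bound $|B(w,v)|_0\le C|w|_{\theta-1}|v|_{\theta+1}$ gives the $\mathbb H^1$ estimate, convergence of the approximations, uniqueness and time continuity.
2. All estimates are needed only in probability. For such estimates, Gronwall's lemma takes its deterministic form and has a proof of a few lines.
3. Difference quotients obey an exact Leibniz rule. This gives continuity in $\mathbb H^1$, however small $\theta$ is.

The statement also improves. We drop Hypothesis (4.1)(i) of [10], which requires bounds on $g$ in $\mathbb H^s$ for all $s\in[1,2]$. We assume no moment of $u_0$, and we obtain a rate of convergence.

The general tools have precedents. Combining a bound in a strong norm with a Cauchy estimate in a weak norm is classical [13, Chapter 3], and direct Cauchy arguments for stochastic equations appear in [8, 11, 17]. Tang and Wang [17] also allow data without moments and obtain time continuity by regularising the norm. Their condition $(R_4)$ requires a Gronwall coefficient controlled by the weak norm, whereas ours is only integrable in time. Lemma 3 below is an elementary relative of the inequalities in [1, 7, 9, 16]. None of these results is used.

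The paper [10] also has a companion result for $\mathbb H^0$ data when $\theta>1/2$, its Theorem 3.1. For completeness we prove that in the appendix, which Theorem 1 does not need.

### Standard facts used

We use the Sobolev embedding $H^s(\mathbb T^3)\subset L^{6/(3-2s)}$ for $0\le s<3/2$, the finite-dimensional Itô formula, and unique solvability up to explosion of SDEs with locally Lipschitz coefficients. We also use two basic facts of stochastic calculus (see [5, Chapters 3 and 4]).

- **(F1)** A nonnegative continuous local supermartingale starting from a value at most $R$ exceeds $\lambda$ with probability at most $R/\lambda$.
- **(F2)** If Hilbert–Schmidt valued integrands satisfy $\int_0^T\|\sigma_n-\sigma\|^2dt\to0$ in probability, then their stochastic integrals converge in probability, uniformly on $[0,T]$.

Below, $T<\infty$ is arbitrary, $C$ denotes deterministic constants independent of the approximation parameters, and $M$ denotes continuous local martingales. Both $C$ and $M$ may change from line to line.

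## 2. Three lemmas

**Lemma 2.** *For $w\in\mathbb H^{\theta-1}$ and $v\in\mathbb H^{\theta+1}$,*
$$|B(w,v)|_0\le C|w|_{\theta-1}|v|_{\theta+1},\qquad \langle B(w,v),v\rangle=0. \tag{2}$$

*Proof.* Let $r=\min(\theta,5/4)$. Both $\theta+\theta_1$ and $r+\theta_1$ are at least $5/4$, so $\frac32-r\le\theta-1+2\theta_1$. The symbol of $G$ shows that $|Gw|_{s+2\theta_1}\le C|w|_s$ for every $s$. By Hölder's inequality and Sobolev embedding,
$$|B(w,v)|_0\le C\|Gw\|_{L^{3/r}}\|\nabla v\|_{L^{6/(3-2r)}}\le C|Gw|_{\frac32-r}|v|_{1+r}\le C|w|_{\theta-1}|v|_{\theta+1}.$$
The cancellation holds for smooth fields because $\operatorname{div}Gw=0$, and it extends by density. ∎

For a family of nonnegative random variables, write $\xi_i=O_{\mathbb P}(1)$ if it is bounded in probability, that is, if $\sup_i\mathbb P(\xi_i>R)\to0$ as $R\to\infty$. This property is preserved by sums, products and nondecreasing maps $[0,\infty)\to[0,\infty)$.

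**Lemma 3 (Gronwall's lemma in probability).** *Let $X_i\ge0$ be continuous semimartingales. Let $Y_i,a_i,b_i\ge0$ be progressive processes with integrable paths, and suppose that*
$$dX_i+Y_i\,dt\le(a_iX_i+b_i)\,dt+dM_i\quad\text{on }[0,T].$$
*If $X_i(0)+\int_0^T(a_i+b_i)\,dt=O_{\mathbb P}(1)$, then $\sup_{[0,T]}X_i+\int_0^TY_i\,dt=O_{\mathbb P}(1)$.*

*Proof.* Drop the index and set
$$E(t)=e^{-\int_0^ta\,ds},\qquad H(t)=X(0)+\int_0^tb\,ds,\qquad N(t)=\int_0^tE\,dM.$$
The product rule gives
$$0\le E(t)X(t)+\int_0^tEY\,ds\le H(t)+N(t). \tag{3}$$
For $R>0$ let $\tau=\inf\{t:H(t)\ge R\}\wedge T$. The local martingale $R+N(t\wedge\tau)$ is nonnegative: it is constant if $\tau=0$, and otherwise $H(t\wedge\tau)\le R$ and (3) applies. By (F1), it exceeds $R^2$ with probability at most $1/R$.

On the event $X(0)+\int_0^T(a+b)\,dt<R$ we have $\tau=T$, $H<R$ and $E\ge e^{-R}$. Hence (3) yields
$$\mathbb P\Big(\sup_{[0,T]}X+\int_0^TY\,dt>2R^2e^R\Big)\le\frac1R+\mathbb P\Big(X(0)+\int_0^T(a+b)\,dt\ge R\Big).$$
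The right side tends to zero as $R\to\infty$, uniformly in the index. ∎

**Lemma 4 (energy identity).** *Let $x$ be adapted, with paths in $C([0,T];\mathbb H^0)\cap L^2(0,T;\mathbb H^\theta)$. Suppose $dx+Ax\,dt=f\,dt+\sigma\,dW$, where $f,\sigma$ are progressive and $\int_0^T(|f|_0+\|\sigma\|_0^2)\,dt<\infty$ almost surely. Then*
$$d|x|_0^2+2\nu|x|_\theta^2\,dt=\big(2\langle f,x\rangle+\|\sigma\|_0^2\big)\,dt+2\langle x,\sigma\,dW\rangle. \tag{4}$$

*Proof.* Let $P_n$ be the projection onto the Fourier modes $|k|\le n$. The finite-dimensional Itô formula gives (4) for $P_nx$, $P_nf$ and $P_n\sigma$. Let $n\to\infty$ in its integral form, using dominated convergence and (F2). ∎

## 3. Proof of Theorem 1

We will use the tail bounds
$$|(I-P_n)v|_0\le n^{-1}|v|_1,\qquad \|(I-P_n)\sigma\|_0\le n^{-1}\|\sigma\|_1, \tag{5}$$
and the notation
$$S(v)=\sup_{t\le T}|v(t)|_1^2+\int_0^T|v(t)|_{1+\theta}^2\,dt.$$

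### Step 1. The Galerkin approximations are bounded in probability

The SDE in $P_n\mathbb H^0$
$$du_n+\big(Au_n+P_nB(u_n)\big)\,dt=P_ng(u_n)\,dW,\qquad u_n(0)=P_nu_0, \tag{6}$$
has locally Lipschitz coefficients by (G2). Itô's formula, the cancellation in (2) and (G1) give
$$d|u_n|_0^2+2\nu|u_n|_\theta^2\,dt\le K(1+|u_n|_0^2)\,dt+dM.$$
Thus $e^{-Kt}(1+|u_n|_0^2)$ is a nonnegative local supermartingale up to the explosion time. Applying (F1) on each event $\{|u_0|_0\le R\}$ shows that there is no explosion. Lemma 3 now gives
$$\int_0^T|u_n|_\theta^2\,dt=O_{\mathbb P}(1). \tag{7}$$

For smooth $v$ we have $\partial_jB(v)=B(\partial_jv,v)+B(v,\partial_jv)$, and the last term is orthogonal to $\partial_jv$. By (2),
$$2\sum_{j=1}^3|\langle\partial_jB(v),\partial_jv\rangle|\le C|v|_\theta|v|_{1+\theta}|v|_1\le\nu|v|_{1+\theta}^2+C|v|_\theta^2|v|_1^2.$$
Itô's formula for $|u_n|_1^2=\sum_j|\partial_ju_n|_0^2$ therefore gives
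$$d|u_n|_1^2+\nu|u_n|_{1+\theta}^2\,dt\le\big[(K+C|u_n|_\theta^2)\,|u_n|_1^2+K\big]\,dt+dM.$$
By (7) and Lemma 3,
$$S(u_n)=O_{\mathbb P}(1). \tag{8}$$

### Step 2. Convergence and uniqueness

Let $n\le m$. If a solution of (1) is given, we also allow $m=\infty$, with $u_\infty$ that solution and $P_\infty=I$. Adding this one process to the family preserves (8).

Put $w=u_m-u_n$. Then
$$P_mw=w,\qquad (I-P_n)w=(I-P_n)u_m,\qquad B(u_m)-B(u_n)=B(u_m,w)+B(w,u_n).$$
Using the cancellation in (2), we obtain
$$\langle P_mB(u_m)-P_nB(u_n),w\rangle=\langle B(w,u_n),w\rangle+\langle B(u_n),(I-P_n)u_m\rangle.$$
By (2), (5) and Young's inequality, the absolute value of this expression is at most
$$\nu|w|_\theta^2+C|u_n|_{1+\theta}^2|w|_0^2+Cn^{-1}|u_n|_{1+\theta}^2|u_m|_1.$$
For the noise, orthogonality, (G1), (G2) and (5) give
$$\begin{aligned}\|P_mg(u_m)-P_ng(u_n)\|_0^2&=\|P_n(g(u_m)-g(u_n))\|_0^2+\|(P_m-P_n)g(u_m)\|_0^2\\&\le L(|u_m|_1+|u_n|_1)\,|w|_0^2+n^{-2}K(1+|u_m|_1^2).\end{aligned}$$
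By Lemma 4, the process $X=n|w|_0^2$ satisfies $dX\le(aX+b)\,dt+dM$, with $X(0)\le|u_0|_1^2$ and
$$a=C|u_n|_{1+\theta}^2+L(|u_m|_1+|u_n|_1),\qquad b=C|u_n|_{1+\theta}^2|u_m|_1+K(1+|u_m|_1^2).$$
By (8), $\int_0^T(a+b)\,dt=O_{\mathbb P}(1)$ as a family indexed by $(n,m)$. Lemma 3 gives
$$n\sup_{t\le T}|u_m(t)-u_n(t)|_0^2=O_{\mathbb P}(1),\qquad n\le m. \tag{9}$$

Taking $m=\infty$ shows that every solution is the limit of $(u_n)$. This proves uniqueness and the stated rate.

Taking $m<\infty$ shows that $(u_n)$ is Cauchy in probability in $C([0,T];\mathbb H^0)$ for every $T$. It therefore converges to an adapted process $u$ with paths in $C([0,\infty);\mathbb H^0)$. It remains to show that $u$ is a solution.

### Step 3. The limit satisfies the equation

Pass to a subsequence converging almost surely in $C([0,T];\mathbb H^0)$. The functional $S(v)=\sup_NS(P_Nv)$ is lower semicontinuous on this space. Fatou's lemma gives $\mathbb P(S(u)>R)\le\sup_n\mathbb P(S(u_n)>R)$, so by (8)
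$$S(u)<\infty\quad\text{almost surely}. \tag{10}$$
In particular, $B(u)\in L^1(0,T;\mathbb H^0)$ almost surely, by (2).

Let $\zeta\in P_N\mathbb H^0$ and $n\ge N$. Testing (6) against $\zeta$ and integrating by parts in space gives
$$\langle u_n(t),\zeta\rangle+\int_0^t\big(\langle u_n,A\zeta\rangle-\langle B(u_n,\zeta),u_n\rangle\big)\,ds=\langle u_0,\zeta\rangle+\int_0^t\langle\zeta,g(u_n)\,dW\rangle.$$
Since $\nabla\zeta$ is bounded, the form $(w,v)\mapsto\langle B(w,\zeta),v\rangle$ is bounded on $\mathbb H^0\times\mathbb H^0$. So the left side converges to the same expression with $u$ in place of $u_n$.

By (G2), (8) and (10), $\sup_{t\le T}\|g(u_n)-g(u)\|_0\to0$ in probability. So the right side converges as well, by (F2). Hence $u$ satisfies (1).

### Step 4. The limit is continuous in $\mathbb H^1$

The paths of $u$ are continuous in $\mathbb H^0$ and bounded in $\mathbb H^1$ on $[0,T]$, so they are weakly continuous in $\mathbb H^1$. It suffices to prove that $t\mapsto|\partial_ju(t)|_0^2$ is continuous for each $j$.

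Let $\tau_hv=v(\cdot+he_j)$ and $D_h=(\tau_h-I)/h$. The symbol of $D_h$ is bounded by $|k_j|$ and tends to $ik_j$. Thus, for $v\in\mathbb H^{s+1}$,
$$|D_hv|_s\le|v|_{s+1},\qquad D_hv\to\partial_jv\ \text{ in }\mathbb H^s\quad(h\to0). \tag{11}$$
The same holds for Hilbert–Schmidt operators in the norms $\|\cdot\|_s$.

Translation invariance gives the exact identity
$$D_hB(u)=B(D_hu,\tau_hu)+B(u,D_hu),$$
whose last term is orthogonal to $D_hu$. Applying Lemma 4 to $D_hu$, we get
$$|D_hu(t)|_0^2=|D_hu_0|_0^2+\int_0^tq_h\,ds+2\int_0^t\langle D_hu,D_hg(u)\,dW\rangle, \tag{12}$$
where
$$q_h=-2\nu|D_hu|_\theta^2-2\langle B(D_hu,\tau_hu),D_hu\rangle+\|D_hg(u)\|_0^2.$$

By (2), (11) and (G1), both integrands in (12) converge as $h\to0$ at every time at which $u\in\mathbb H^{1+\theta}$. They also satisfy
$$|q_h|\le C(1+|u|_1)(1+|u|_{1+\theta}^2),\qquad |D_hu|_0^2\,\|D_hg(u)\|_0^2\le K|u|_1^2(1+|u|_1^2).$$
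These bounds are almost surely integrable in time, by (10).

By dominated convergence and (F2), there is a sequence $h\to0$ along which the right side of (12) almost surely converges uniformly on $[0,T]$. Its limit is therefore continuous. The left side converges to $|\partial_ju(t)|_0^2$ for every $t$, because (10) gives $u(t)\in\mathbb H^1$ for every $t$. This proves the required continuity and completes the proof of Theorem 1. ∎

## Appendix. The companion result for $\mathbb H^0$ data

The following is [10, Theorem 3.1], which is deduced there from the variational theorem in [12] and an estimate from [14]. We prove the estimate directly and then use Breckner's Galerkin argument [3]. No novelty is claimed for that argument.

**Theorem 5.** *Suppose also that $\theta>1/2$. In place of (G1) and (G2), let $g:\mathbb H^\theta\to L_2(U,\mathbb H^0)$ satisfy $\|g(u)\|_0^2\le K(1+|u|_0^2)$ and*
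$$\|g(u)-g(v)\|_0^2\le\nu|u-v|_\theta^2+K(1+|v|_0^2)(1+|v|_\theta^2)|u-v|_0^2.$$
*Let $u_0\in L^p(\Omega,\mathcal F_0;\mathbb H^0)$ with $p\ge4$. Then there is a unique continuous adapted $\mathbb H^0$-valued process $u\in L^2(\Omega\times[0,T];\mathbb H^\theta)$ satisfying (1). It is Markov, and $\mathbb E\sup_{t\le T}|u(t)|_0^p<\infty$.*

Here we also use the Burkholder–Davis–Gundy inequality and the standard Itô formula in a Gelfand triple [12, Theorem 4.2.5]. The latter says the following. Let $x=x_0+\int f\,dt+\int\sigma\,dW$ with $x_0\in L^2(\Omega,\mathcal F_0;\mathbb H^0)$. Suppose that $x,f,\sigma$ are progressive and square integrable on $\Omega\times[0,T]$, with values in $\mathbb H^\theta$, $\mathbb H^{-\theta}$ and $L_2(U,\mathbb H^0)$ respectively. Then $x$ is continuous in $\mathbb H^0$, $\mathbb E\sup_t|x|_0^2<\infty$, and
$$d|x|_0^2=(2\langle f,x\rangle+\|\sigma\|_0^2)\,dt+2\langle x,\sigma\,dW\rangle.$$

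*Proof.* **The nonlinear estimate.** Let $r=\min(\theta,5/4)$ and $y=Gw$. If $j+k+l=0$, then $\hat y_j\cdot k=-\hat y_j\cdot l$, so $|\hat y_j\cdot k|\le|\hat y_j||k|^{1/2}|l|^{1/2}$. For smooth fields this gives
$$|\langle B(w,v),z\rangle|\le\sum_{j+k+l=0}|\hat y_j|\,|k|^{\frac12}|\hat v_k|\,|l|^{\frac12}|\hat z_l|\le C|y|_{\frac52-2r}|v|_r|z|_r\le C|w|_0|v|_\theta|z|_\theta.$$
For the middle inequality, view the sum as the integral of a product of three functions. Then apply Hölder's inequality and Sobolev embedding with the orders $\frac52-2r$, $r-\frac12$, $r-\frac12$, which lie in $[0,\frac32)$ and add up to $\frac32$.

It follows that $F(v)=-Av-B(v)$ extends continuously to a map $\mathbb H^\theta\to\mathbb H^{-\theta}$. Put $R(v)=C_0(1+|v|_0^2)(1+|v|_\theta^2)$ with $C_0$ large. Then $|F(v)|_{-\theta}^2\le R(v)$. Since $\langle B(u)-B(v),u-v\rangle=\langle B(u-v,v),u-v\rangle$, Young's inequality gives
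$$2\langle F(u)-F(v),u-v\rangle+\|g(u)-g(v)\|_0^2\le-\tfrac\nu2|u-v|_\theta^2+R(v)|u-v|_0^2. \tag{13}$$

**Existence.** The solutions $u_n$ of (6) are global, as in Step 1. For $Z=1+|u_n|_0^2$, Itô's formula gives
$$dZ^{p/2}+p\nu Z^{p/2-1}|u_n|_\theta^2\,dt\le CZ^{p/2}\,dt+dM,\qquad d[M]\le CZ^p\,dt.$$
After localisation, the Burkholder–Davis–Gundy and Young inequalities bound $\mathbb E\sup|M|$ by $\frac14\mathbb E\sup Z^{p/2}+C\,\mathbb E\int Z^{p/2}dt$. Since $p\ge4$, the classical Gronwall lemma yields
$$\sup_n\mathbb E\Big[\sup_{t\le T}|u_n|_0^p+\int_0^TR(u_n)\,dt\Big]<\infty.$$

Along a subsequence, $u_n$, $F(u_n)$ and $g(u_n)$ therefore converge weakly in the three $L^2$ spaces above, to progressive limits $u$, $f$ and $\sigma$. By linearity, $u=u_0+\int f\,dt+\int\sigma\,dW$. So $u$ has a version continuous in $\mathbb H^0$, and $\mathbb E\sup_t|u|_0^p<\infty$ by weak lower semicontinuity.

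Set $\varphi(t)=\exp(-\int_0^tR(u)\,ds)$. Then $0<\varphi\le1$ and $\int_0^T\varphi R(u)\,dt\le1$. Itô's formula for the nonnegative process $\varphi|P_nu-u_n|_0^2$, which starts at zero, gives
$$0\le\mathbb E\int_0^T\varphi\Big[2\langle f-F(u_n),P_nu-u_n\rangle+\|\sigma-g(u_n)\|_0^2-R(u)|P_nu-u_n|_0^2\Big]dt.$$
Replacing $P_nu$ by $u$ changes the right side by $o(1)$. Indeed, $F(u_n)$ is bounded in $L^2(\Omega\times[0,T];\mathbb H^{-\theta})$, and dominated convergence gives
$$\mathbb E\int_0^T\big(|(I-P_n)u|_\theta^2+\varphi R(u)|(I-P_n)u|_0^2\big)\,dt\to0.$$
Now apply (13) to the pair $(u_n,u)$. Writing $(\cdot,\cdot)$ for the Hilbert–Schmidt inner product, we obtain
$$\begin{aligned}&\mathbb E\int_0^T\varphi\Big[\tfrac\nu2|u-u_n|_\theta^2+\|\sigma-g(u)\|_0^2\Big]dt\\&\qquad\le2\,\mathbb E\int_0^T\varphi\Big[\langle f-F(u),u-u_n\rangle+\big(\sigma-g(u),\sigma-g(u_n)\big)\Big]dt+o(1).\end{aligned}$$
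The right side tends to zero by weak convergence, since $\varphi F(u)$ and $g(u)$ are square integrable. Hence $\sigma=g(u)$, and $u_n\to u$ in measure as $\mathbb H^\theta$-valued functions. By continuity, $F(u_n)\to F(u)$ in measure, so $f=F(u)$. Thus $u$ satisfies (1).

**Uniqueness.** For two solutions $u,v$, Itô's formula and (13) give
$$\mathbb E\Big[e^{-\int_0^tR(v)\,ds}\,|u(t)-v(t)|_0^2\Big]\le\mathbb E|u(0)-v(0)|_0^2.$$
This proves uniqueness. It also shows that solutions converge in probability at each time when their initial data converge in $L^2(\Omega;\mathbb H^0)$.

**The Markov property.** Let $u^{s,\xi}$ be the solution started from $\xi$ at time $s$. For deterministic $x$, the process $u^{s,x}$ can be constructed from the increments of $W$ after time $s$, so it is independent of $\mathcal F_s$. For bounded continuous $\psi$ and $t\ge s$, the function $\Psi(x)=\mathbb E\psi(u^{s,x}(t))$ is continuous. The identity
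$$\mathbb E[\psi(u^{s,\xi}(t))\mid\mathcal F_s]=\Psi(\xi)$$
holds for finitely valued $\mathcal F_s$-measurable $\xi$ by uniqueness, and for all $\xi\in L^p(\Omega,\mathcal F_s;\mathbb H^0)$ by approximation. Taking $\xi=u(s)$ finishes the proof. ∎

## References

1. A. Agresti, M. Veraar, *The critical variational setting for stochastic evolution equations*, arXiv:2206.00230, Appendix A.
2. D. Barbato, F. Morandin, M. Romito, *Global regularity for a slightly supercritical hyperdissipative Navier–Stokes system*, Anal. PDE 7 (2014).
3. H. Breckner, *Galerkin approximation and the strong solution of the Navier–Stokes equation*, J. Appl. Math. Stochastic Anal. 13 (2000), 239–259.
4. I. Chueshov, A. Millet, *Stochastic 2D hydrodynamical type systems: well posedness and large deviations*, Appl. Math. Optim. 61 (2010).
5. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
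6. G. Deugoue, M. Sango, *On the strong solution for the 3D stochastic Leray-alpha model*, Bound. Value Probl. (2010), Article 723018.
7. S. Geiss, *Sharp convex generalizations of stochastic Gronwall inequalities*, arXiv:2112.05047.
8. N. Glatt-Holtz, M. Ziane, *Strong pathwise solutions of the stochastic Navier–Stokes system*, Adv. Differential Equations 14 (2009).
9. E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977).
10. S. Li, W. Liu, Y. Xie, *Stochastic 3D Leray-α model with fractional dissipation*, arXiv:1805.11939.
11. J. Li, H. Liu, H. Tang, *Stochastic MHD equations with fractional kinematic dissipation and partial magnetic diffusion in $\mathbb R^2$*, Stochastic Process. Appl. 135 (2021).
12. W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
13. A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
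14. E. Olson, E. Titi, *Viscosity versus vorticity stretching: global well-posedness for a family of Navier–Stokes-alpha-like models*, Nonlinear Anal. 66 (2007).
15. M. Röckner, R. Zhu, X. Zhu, *Local existence and non-explosion of solutions for stochastic fractional partial differential equations driven by multiplicative noise*, Stochastic Process. Appl. 124 (2014).
16. M. Scheutzow, *A stochastic Gronwall lemma*, arXiv:1304.5424.
17. H. Tang, F.-Y. Wang, *A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise*, arXiv:2208.08312.
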